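\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bc}{\mathbf c}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}

\title[Topology of Springer fibers beyond two rows]{Topology of Springer fibers
for the orthogonal and symplectic groups beyond two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize every Springer fiber of type $B$, $C$ or $D$ as an explicit subspace of
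a product of projective spaces. For the Jordan types $(a,b,1)$ and $(a,b,1,1)$ we
decompose this space into submanifolds attached to cup diagrams with one extra
strand, and prove that they give the irreducible components. This extends
Wilbert's two-row model and includes type $B$. We then list all Jordan types for
which every component is smooth. For any other Jordan type some component is not
even a rational homology manifold, so the list is the exact range in which a
topological model with manifolds as components exists.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{Kho04} attached a product of two-spheres to each crossingless
matching, and conjectured that the union of these manifolds is homeomorphic to the
type $A$ Springer fiber with two equal Jordan blocks. Proofs were given in
\cite{Weh09,RT11}, and Russell \cite{Rus11} treated unequal blocks. Settling a
conjecture of Ehrig and Stroppel \cite{ES16}, Wilbert \cite{Wil18} showed that
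every two-row Springer fiber of type $C$ or $D$ is likewise a union of products of
spheres. These are indexed by dotted cup diagrams and correspond to the irreducible
components. Later work described the Springer action on these models \cite{SW16},
gave equations for the components \cite{ILW20}, and recovered Wilbert's isomorphism
between types $C$ and $D$ from quiver varieties \cite{Li19}. The models require two
Jordan blocks. In particular they do not reach type $B$, where the number of blocks
is odd. Here we lift this restriction and determine how far a description by
manifolds can go.

Let $V$ be a complex vector space of dimension $n$ with a nondegenerate form
$\beta$, which is symmetric ($\epsilon=1$) or symplectic ($\epsilon=-1$). Let $x$
be a nilpotent element of the corresponding Lie algebra, of Jordan type
$\lambda=(\lambda_1,\dots,\lambda_r)$. Put $m=\lfloor n/2\rfloor$ in types $B$ and
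$C$, and $m=n/2-1$ in type $D$. The \emph{Springer fiber} $\B^\lambda$ is the
reduced variety of isotropic flags $0=F_0\subset F_1\subset\dots\subset F_m$ with
$\dim F_i=i$ and $xF_i\subseteq F_{i-1}$. (In type $D$ the variety studied in
\cite{Wil18} consists of two disjoint copies of $\B^\lambda$.)

For a subspace $P\subseteq\C^r$ with Hermitian projection $\pi_P$, put
$\gamma_P(t)=t^{-1}\pi_P+1-\pi_P$. Write
$t^\lambda=\operatorname{diag}(t^{\lambda_1},\dots,t^{\lambda_r})$, and let $J$ be
a unitary matrix encoding $\beta$ as in Section~\ref{sec:top}. The
\emph{topological Springer fiber} is
\[
\cS^\lambda=\bigl\{(l_1,\dots,l_m)\in(\PP^{r-1})^m \bigm|
\Gamma(-t)^{T}Jt^\lambda\,\Gamma(t)\text{ has no pole at }t=0\bigr\},
\qquad \Gamma=\gamma_{l_1}\cdots\gamma_{l_m}.
\]

\begin{introthm}\label{thm:A}
For every Jordan type in types $B$, $C$ and $D$, an explicit diffeomorphism $\phi$
from $(\PP^{r-1})^m$ to a smooth projective variety restricts to a homeomorphism
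$\cS^\lambda\cong\B^\lambda$.
\end{introthm}

This follows quickly from the construction of Cautis and Kamnitzer
\cite{CK08a,CK08b}. The real problem is to find the components. In
Section~\ref{sec:top} we introduce \emph{threaded cup diagrams} $(\bc,j)$. To each
we attach a subset $S_{\bc,j}$ of $(\PP^{r-1})^m$, defined by orthogonality
relations and one isotropy condition.

\begin{introthm}\label{thm:B}
Let $\lambda=(a,b,1)$ in type $B$, or $\lambda=(a,b,1,1)$ in type $C$ or $D$. Each
$S_{\bc,j}$ is a closed submanifold, and $\cS^\lambda=\bigcup S_{\bc,j}$. The
images under $\phi$ of the connected components of the $S_{\bc,j}$ are exactly the
irreducible components of $\B^\lambda$.
\end{introthm}

The last theorem gives the whole range of Jordan types for which the Springer fiber
is a union of manifolds in this sense. All partitions in it are assumed to be
Jordan types for the group in question.

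\begin{introthm}\label{thm:C}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item All irreducible components of $\B^\lambda$ are smooth, and hence correspond
under $\phi$ to submanifolds of $(\PP^{r-1})^m$.
\item All irreducible components of $\B^\lambda$ are topological manifolds.
\item All irreducible components of $\B^\lambda$ are rational homology manifolds.
\item The partition $\lambda$ occurs in the following list:
\[
\begin{array}{ll}
\text{orthogonal:}&(a,1^k),\ (a,b),\ (a,b,1),\ (a,b,1,1),\ (a,2,2),\ (a,3,3),\
(2,2,2,2);\\[2pt]
\text{symplectic:}&(a,1^k),\ (a,2,1^k),\ (a,b),\ (a,b,1,1),\ (a,2,2),\ (3,3,2).
\end{array}
\]
\end{enumerate}
\end{introthm}

In type $A$ the Jordan types with only smooth components were classified by Fresse
and Melnikov \cite{FM10}, building on \cite{Var79,Fun03}. They are the hooks,
$(a,b)$, $(a,b,1)$ and $(2,2,2)$. In the other classical types, the same authors
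proved that at least one component is always smooth \cite{FM18}, and the
singularities for $x^2=0$ were studied in \cite{PS12,Jac22}. We know of no earlier
classification in types $B$, $C$ or $D$. For recent work on webs and smooth
components in type $A$, see \cite{Cum26}.

We give diagrams only for the shapes of Theorem~\ref{thm:B}. For the other shapes
in the list, the proof describes the components by incidence conditions. We do not
decide which individual components are smooth when $\lambda$ is outside the list.

\subsection*{Overview of the article}
Section~\ref{sec:alg} recalls how Jordan types change along a flag, and
Section~\ref{sec:top} defines the models. In Section~\ref{sec:Y} we label
inclusions of lattices by subspaces of $\C^r$ and prove Theorem~\ref{thm:A}. The
factors $\gamma_P$ are standard in the theory of loop groups \cite{PS86}. The
relations we impose on the labels are of the kind used by Lobb and Zentner
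\cite{LZ12}, and the passage from webs to configurations of lattices goes back to
\cite{FKK13}.

Section~\ref{sec:proofs} contains the remaining proofs. For Theorem~\ref{thm:B} we
start from a two-row component and show that each crossing of the thread blows up a
smooth center. For Theorem~\ref{thm:C} we first treat the other shapes in the list.
We then find a bad component for twelve small Jordan types, using birational maps
that contract no divisor, and propagate it to all shapes outside the list. The idea
of propagation is taken from \cite{FM10}.

\section{Algebraic Springer fibers}\label{sec:alg}

\subsection{Nilpotent orbits and dimensions}
A partition is \emph{admissible} if its even parts (for $\epsilon=1$), respectively
its odd parts (for $\epsilon=-1$), have even multiplicity. The admissible
partitions are the possible Jordan types, and $\lambda$ determines $(V,\beta,x)$ up
to isomorphism. The variety $\B^\lambda$ is equidimensional of dimension
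\begin{equation}\label{eq:dim}
d(\lambda)=\tfrac12\Bigl(\sum_i(i-1)\lambda_i-\epsilon\lfloor o/2\rfloor\Bigr),
\end{equation}
where $o$ is the number of odd parts \cite{Spa82,CM93}. Let $G$ be the identity
component of the centralizer of $x$. It preserves every irreducible component.

The symbol $\perp$ always refers to $\beta$. The \emph{residual type} of an
$x$-stable isotropic subspace $N$ is the Jordan type of $x$ on $N^\perp/N$. Suppose
that $F_{i_1}\subset\dots\subset F_{i_p}$ are isotropic and that $x$ maps each term
of the chain $0\subset F_{i_1}\subset\dots\subset F_{i_p}\subseteq F_{i_p}^\perp$
into the preceding one. Then every isotropic flag through these subspaces lies in
$\B^\lambda$, and we call the other members of the flag \emph{free}. If $i_p=m$,
the condition on $F_{i_p}^\perp$ is automatic.

\subsection{Removing a domino}
We recall some facts from \cite[II.6]{Spa82} and \cite[\S2.3]{vL89}. The space
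\[
M_i=(\ker x\cap\im x^{i-1})/(\ker x\cap\im x^i)
\]
has the nondegenerate form $(x^{i-1}v,x^{i-1}w)\mapsto\beta(v,x^{i-1}w)$, which is
symmetric exactly when $(-1)^{i-1}=\epsilon$. Consider the $\beta$-isotropic lines
in $\ker x\cap\im x^{i-1}$ with nonzero image in $M_i$. Those with isotropic image
form one orbit of the centralizer. Their residual type arises from $\lambda$ by
replacing two parts $i,i$ by $i-1,i-1$. Those with non-isotropic image also form
one orbit, and for them one part $i$ is replaced by $i-2$.

If $\lambda$ has $c$ parts $\geq i$, these orbits have dimension $c-1$, except that
the first has dimension $c-2$ when $M_i$ is symmetric. A \emph{move}
$\lambda\to\mu$ is one of the following operations:
\begin{itemize}
\item[(V)] replace two parts $i,i$ by $i-1,i-1$;
\item[(H)] replace a part $i\geq2$ by $i-2$, provided that $(-1)^{i-1}=\epsilon$
and $i-1$ is not a part.
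\end{itemize}
Comparing the dimensions above with \eqref{eq:dim} gives the following.

\begin{lem}\label{lem:move}
For each move $\lambda\to\mu$ there is a $G$-orbit of isotropic lines in $\ker x$
which has residual type $\mu$ and dimension $d(\lambda)-d(\mu)$.
\end{lem}

\section{Topological Springer fibers}\label{sec:top}

\subsection{Definition for all Jordan types}
Fix a unitary matrix $J$ which commutes with $t^\lambda$ and satisfies
$(J(-t)^\lambda)^T=-\epsilon Jt^\lambda$. Such a matrix exists by admissibility:
for each size of part take an identity block or a standard skew block. This
completes the definition of $\cS^\lambda$.

We write $P\boxplus P'$ for the sum of two subspaces of $\C^r$, with the
understanding that they are required to be orthogonal for the Hermitian product.
For a line $p\subset\C^2=\spn{e,f}$, let $p^\dagger$ be its Hermitian complement.

\subsection{Cup diagrams}
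The definitions of this subsection are those of \cite{Wil18}, up to a
normalization. A \emph{cup diagram} is a crossingless arrangement of strands below
a row of vertices, with each vertex on exactly one strand. A strand is either a
\emph{cup} joining two vertices or a \emph{ray} running downwards. It may carry a
dot if it is not nested inside a cup and has no ray to its right. We normalize by
requiring that \emph{the strand at the last vertex has no dot}.

Let $(a,b)$ be admissible for $\epsilon=1$, and put $h=(a+b)/2$. Let
$\mathbb B^{a,b}$ be the set of cup diagrams with $h$ vertices and
$\lfloor b/2\rfloor$ cups. Put
\[
J_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix}\text{ if }a>b,\qquad
J_0=\begin{pmatrix}0&(-1)^a\\-1&0\end{pmatrix}\text{ if }a=b.
\]
For $\bc\in\mathbb B^{a,b}$ define $T_\bc\subseteq(\PP^1)^h$ by the following
relations on $(p_1,\dots,p_h)$.
\begin{itemize}
\item A cup $(i,i')$ imposes $p_{i'}=p_i^\dagger$ if it is undotted, and
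$p_{i'}=p_i$ if it is dotted.
\item A ray at $i$ which is not the rightmost ray imposes $p_i=\spn e$.
\item If $a=b$, the rightmost ray gets $\spn f$ when undotted and $\spn e$ when
dotted. If $a>b$, it gets $\spn{\iota e-f}$ and $\spn{\iota e+f}$ respectively,
where $\iota=1$ for even $(a-b)/2$ and $\iota=\sqrt{-1}$ otherwise.
\end{itemize}
If $(a,b)$ is admissible for $\epsilon=-1$, we use the data $h$,
$\mathbb B^{a+1,b+1}$, $J_0$ and $T_\bc$ of the orthogonal partition $(a+1,b+1)$.

\subsection{Threaded cup diagrams}
Let $\lambda=(a,b,1^k)$ be as in Theorem~\ref{thm:B}, so $k\in\{1,2\}$. Write
$\C^r=\C^2\oplus U$ and take $J=J_0\oplus J_U$. In all three types the cup diagrams
for $(a,b)$ have exactly $m$ vertices.

Let $\bc$ be such a diagram and let $0\leq j\leq m-1$. If some cup begins after
vertex $j$, then so does an undotted one. Indeed, a dotted cup is not nested and
has only cups to its right, and the strand at vertex $m$ is undotted. Among the
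undotted cups beginning after $j$, the one that ends first joins two neighbors. We
denote it by $(s+1,s+2)$.

\begin{defi}
The pair $(\bc,j)$ is a \emph{threaded cup diagram} in the following cases.
\begin{itemize}
\item Type $B$ or $D$, and no cup begins after $j$. The diagram is called
\emph{open}, and we put $s=m-1$.
\item Type $D$, and some cup begins after $j$. The diagram is called \emph{closed}.
\item Type $C$, and some cup begins after $j$. The diagram is \emph{open} if
$s+2=m$ and \emph{closed} otherwise.
\end{itemize}
\end{defi}

One should picture an extra strand, the thread, which starts just after vertex $j$
and crosses the strands at $j+1,\dots,s$. In a closed diagram it then merges with
the cup $(s+1,s+2)$.

\begin{defi}\label{def:S}
The set $S_{\bc,j}$ consists of all $(l_1,\dots,l_m)\in(\PP^{r-1})^m$ for which
there are $(p_i)\in T_\bc$ and lines $z_j,\dots,z_s\subset\C^r$ such that:
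\begin{enumerate}[(S1)]
\item $l_i=p_i$ for $i\leq j$, and $l_{j+1}=z_j$.
\item $z_{i-1}\boxplus l_{i+1}=p_i\boxplus z_i$ for $j<i\leq s$.
\item If the diagram is closed, then
$z_s\boxplus l_{s+2}\boxplus l_{s+3}=\C^2\oplus u$ for a $J_U$-isotropic line
$u\subset U$, and $l_{i+1}=p_i$ for $s+3\leq i<m$. (If $s+2=m$, the line $l_{s+3}$
is auxiliary.) If the diagram is open, then $z_s$ in types $B$ and $D$,
respectively $z_s\boxplus l_m$ in type $C$, is isotropic for the matrix
$\Omega=(\gamma_{p_1}(-1)\cdots\gamma_{p_s}(-1))^TJ$.
\end{enumerate}
\end{defi}

\begin{ex}
The set $\mathbb B^{3,3}$ contains the diagram $\bc$ with cup $(1,2)$, and two
diagrams with cup $(2,3)$. Each can be threaded with $j=2$. For $\lambda=(3,3,1)$
the only other threaded diagram is $(\bc,1)$.

For $\lambda=(3,3,1,1)$, the diagram $(\bc,1)$ gives the flags with
$xF_3\subseteq F_1\subset I\subset F_3$, where $I=\im x^2$. They form a
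$\PP^1$-bundle over a quadric surface blown up in two points. This component has
Euler characteristic $12$, so products of two-spheres no longer suffice.
\end{ex}

\section{A smooth variety containing the Springer fiber}\label{sec:Y}

Put $L_0=\C[t]^r\subset\C[t,t^{-1}]^r$. A \emph{lattice} is a module
$L=\Gamma L_0$, where $\Gamma$ is a product of matrices $\gamma_P$. A matrix which
is unitary on $|t|=1$ and invertible over $\C[t]$ is constant, because its inverse
is polynomial in both $t$ and $t^{-1}$. Since $\Gamma(1)=1$, the lattice $L$
determines $\Gamma$.

The map $v\mapsto t^{-1}\Gamma v$ identifies $\C^r$ with $t^{-1}L/L$. A subspace
$P\subseteq\C^r$ corresponds to the lattice $L'=\Gamma\gamma_PL_0$, and we call $P$
the \emph{label} of $L\subseteq L'$.

\begin{lem}\label{lem:label}
Let $L\subseteq L'\subseteq L''$ have labels $P$ and $P'$. Then $tL''\subseteq L$
if and only if $P$ and $P'$ are Hermitian orthogonal. In that case
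$L\subseteq L''$ has label $P\boxplus P'$.
\end{lem}
\begin{proof}
The coefficient of $t^{-2}$ in $\gamma_P\gamma_{P'}$ is $\pi_P\pi_{P'}$. If it
vanishes, then $\gamma_P\gamma_{P'}=\gamma_{P+P'}$.
\end{proof}

Let $Y_m$ be the variety of chains $L_0\subset L_1\subset\dots\subset L_m$ with
$\dim L_i/L_{i-1}=1$ and $tL_i\subseteq L_{i-1}$. It is an iterated
$\PP^{r-1}$-bundle, and the labels trivialize each stage smoothly. Hence
\[
\phi\colon(\PP^{r-1})^m\to Y_m,\qquad
(l_1,\dots,l_m)\mapsto(\gamma_{l_1}\cdots\gamma_{l_i}L_0)_{i},
\]
is a diffeomorphism. For $r=2$ it is the inverse of the map used in
\cite{CK08a,Wil18}. We pass freely between $L_i$ and $F_i=L_i/L_0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $V=t^{-\lambda}L_0/L_0$, let $x$ be multiplication by $t$, and put
\[
\beta(v,w)=\operatorname{Res}_{t=0}\,v(-t)^TJt^\lambda w(t).
\]
This form is nondegenerate and $\epsilon$-symmetric, and $x$ is skew of Jordan type
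$\lambda$. For a lattice $L$ let $L^\#$ be its annihilator under the residue
pairing, so that $L_0^\#=t^{-\lambda}L_0$. If $L=\Gamma L_0$ and
$H=\Gamma(-t)^TJt^\lambda\Gamma(t)$, then $L^\#=\Gamma H^{-1}L_0$. So $H$ has no
pole if and only if $L\subseteq L^\#$. In that case $L\subseteq L_0^\#$, and the
condition says that $F=L/L_0$ is an isotropic subspace of $V$. Apply this to
$L=L_m$.
\end{proof}

The proof also shows that $F^\perp/F\cong\operatorname{coker}H$. If this space has
dimension $r$, then $x$ vanishes on it if and only if $H$ is divisible by $t$. In
that case $H/t$ is unitary on the circle and invertible over $\C[t]$. Therefore
$H=tH(1)$, and in terms of labels the form on $F^\perp/F$ has the matrix
\begin{equation}\label{eq:Omega}
-H(1)=-\Gamma(-1)^TJ.
\end{equation}

\begin{lem}\label{lem:column}
Let $\lambda$ be symplectic with $r$ parts, and let $\lambda^+$ be the orthogonal
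partition obtained by adding $1$ to each part. Then a union of irreducible
components of $\B^{\lambda^+}$ is a bundle over $\B^\lambda$ whose fiber is the
flag variety of $SO_r$. If $r=2$, then $\B^{\lambda^+}\cong\B^\lambda$.
\end{lem}
\begin{proof}
We can use the same $J$ for both partitions, so the matrix $H$ for $\lambda^+$ is
$t$ times the one for $\lambda$. Put $i=|\lambda|/2$. A chain $(L_1,\dots,L_i)$ lies
in $\B^\lambda$ exactly when, for $\lambda^+$, the space $F_i$ is isotropic and $x$
vanishes on $F_i^\perp/F_i$. The rest of the flag is then free. By \eqref{eq:dim}
the resulting bundle has dimension $d(\lambda^+)$. For $r=2$ the vanishing is
automatic, since $\mathfrak{so}_2$ has no nonzero nilpotent elements.
\end{proof}

The case $r=2$ is the second main theorem of \cite{Wil18}. Together with it, the
first main theorem reads as follows in our coordinates.

\begin{prop}[{\cite{Wil18}}]\label{prop:W}
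Let $\lambda=(a,b)$ and $J=J_0$. The irreducible components of $\B^\lambda$ are the
smooth varieties $Z_\bc$ of flags $A_1\subset\dots\subset A_{h-1}$ with labels
$p_1,\dots,p_{h-1}$, where $(p_1,\dots,p_h)\in T_\bc$. In the orthogonal case,
$p_h$ and $p_h^\dagger$ label the two maximal isotropic subspaces containing
$A_{h-1}$.
\end{prop}

In the orthogonal case we write $A_h$ for the subspace labelled by $p_h$.

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The components attached to threaded diagrams}
Let $\lambda=(a,b,1^k)$ be as in Theorem~\ref{thm:B}. Write $V=V_0\oplus U$, where
$V_0$ has Jordan type $(a,b)$ and $xU=0$. Put $d_0=d(a,b)$. By \eqref{eq:dim},
$d(\lambda)=d_0+k$ in types $B$ and $D$, and $d(\lambda)=d_0+3$ in type $C$.

\begin{prop}\label{prop:smooth}
Each $\phi(S_{\bc,j})$ is a smooth closed subvariety of $\B^\lambda$ of pure
dimension $d(\lambda)$.
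\end{prop}
\begin{proof}
\emph{Step 1: translation into flags.} For $A\in Z_\bc$ and $i\leq s$ put
$N_i=x^{-1}(A_i)\cap V_0$. We have $N_s=A_{s+2}$ for a closed diagram and
$N_s=A_s^\perp\cap V_0$ for an open one. So $\dim N_i=i+2$ for all $i\leq s$.

Regard $z_i$ as the label of $A_i\subset F_{i+1}$. By Lemma~\ref{lem:label} and
\eqref{eq:Omega}, a chain $F\in Y_m$ lies in $\phi(S_{\bc,j})$ if and only if there
is $A\in Z_\bc$ such that:
\begin{enumerate}[(F1)]
\item $F_i=A_i$ for $i\leq j$.
\item $A_i\subset F_{i+1}$ and $xF_{i+1}\subseteq A_{i-1}$ for $j<i\leq s$.
\item In the closed case, $F_{s+2}\subset N_s\oplus u$ and $F_{i+1}=A_i\oplus u$
for $s+2\leq i<m$, with $u\subset U$ an isotropic line. In the open case, $F_m$ is
isotropic.
\end{enumerate}
In both cases $F_m$ is isotropic, so $F\in\B^\lambda$.

If some cup begins after $j$, then $A_{s+1}$ varies freely in a $\PP^1$ and plays
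no role in these conditions. We then forget it, and let $Z$ be the resulting smooth
variety of dimension $d_0-1$. Otherwise we put $Z=Z_\bc$. Let $X$ be the variety of
pairs $(A,F)$ with $A\in Z$ satisfying (F1)--(F3), where $u$ is included in the
data if the diagram is closed.

\emph{Step 2: the crossings.} Put $U'=U$ in the open case. In the closed case fix
$u$ and put $U'=u$. On $Z$ we have the rank two bundle $\cL_j=N_j/A_j$ and the line
bundles $\cL_i=N_{i-1}/A_i$ for $j<i\leq s$. Inclusions induce maps
$y_i\colon\cL_i\to\cL_{i+1}$ for $j\leq i<s$. We now write $z_i$ for
$F_{i+1}/A_i$. The choice of $F_{j+1},\dots,F_{s+1}$ amounts to a choice of lines
\[
z_i\subset\cL_i\oplus U'\quad\text{with}\quad
(y_i\oplus\mathrm{id})(z_i)\subseteq z_{i+1}.
\]

The map $y_j$ is surjective. For $i>j$, the map $y_i$ is given in terms of labels
by the projection $p_i^\dagger\to\C^2/p_{i+1}$, so it vanishes exactly where
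$p_{i+1}=p_i^\dagger$. The vertices $i$ and $i+1$ are not joined by an undotted
cup. If they are joined by a dotted cup, or if both are on rays, then $y_i$ has no
zero. Otherwise one of $p_i,p_{i+1}$ can move freely while the other stays fixed.
In all cases $y_i$ is transversal to the zero section.

Let $X_i$ be the variety of tuples $(A,z_j,\dots,z_i)$. We show by induction that
it is smooth of dimension $\dim Z+\dim U'+1$. The variety $X_j$ is a projective
bundle of this dimension. Consider the map $\sigma_i\colon z_i\to\cL_{i+1}\oplus
U'$ of bundles on $X_i$. If $\sigma_i$ is transversal to zero, then $X_{i+1}$ is
the blowup of $X_i$ along its smooth zero locus. For $i=j$ transversality is clear,
since $\sigma_j$ is a fiberwise linear projection from a point.

Let $i>j$. All zeros of $\sigma_i$ lie in the open set $z_i\not\subseteq U'$. There
$z_i$ is the graph of a map $\psi\colon\cL_i\to U'$. The lines
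$z_{i-1},\dots,z_{j+1}$ are the successive preimages of $z_i$, and $z_j$ is any
line in a plane. Thus
\begin{equation}\label{eq:chart}
\{z_i\not\subseteq U'\}\subseteq X_i\quad\text{is a $\PP^1$-bundle over the total
space of }\operatorname{Hom}(\cL_i,U').
\end{equation}
On this set $\sigma_i=(y_i,\psi)$, which is transversal to zero. This completes the
induction.

\emph{Step 3: the end of the thread.} In the closed case it remains to choose
$F_{s+2}$ in a $\PP^1$ and to let $u$ vary. There are two choices of $u$ in type
$D$, and a $\PP^1$ of choices in type $C$. In the open case of type $C$ we choose
$F_m$ in a $\PP^1$. In these cases $X$ is smooth of dimension $d(\lambda)$.

In the open case of type $B$ or $D$, the variety $X\subset X_s$ is cut out by the
equation $\beta(z_s,z_s)=0$. If $j=s$, this defines a bundle of smooth quadrics.
Let $j<s$. The group $GL(U)$ acts on $X_s$. At a point where $z_s$ has a nonzero
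component in $U$, the equation has nonzero derivative along this action.

At the other points we have $z_s=\cL_s$. By \eqref{eq:chart} it suffices to show
that $\beta|_{\cL_s}$ is transversal to zero on $Z$. The label of $\cL_s$ is
$p_{m-1}^\dagger$, and the isotropic lines of $N_s/A_s$ have labels $p_m$ and
$p_m^\dagger$. The vertices $m-1$ and $m$ are not joined by a cup. If both are on
rays, there is no zero. Otherwise one of $p_{m-1},p_m$ moves freely while the other
stays fixed, which gives transversality. So $X$ is smooth of dimension $d_0+k$.

\emph{Step 4: $X\to\B^\lambda$ is a closed embedding.} We recover $A$ and $u$ from
$F$. We have $A_i=F_i$ for $i\leq j$. In the closed case $A_i=F_{i+1}\cap V_0$ for
$s+2\leq i<m$, and in type $C$ we have $u=F_m\cap U$. In type $D$, $u$ is the
projection of $F_m$ to $U$ unless $F_m\subseteq V_0$, and the latter is impossible
because of $F_m=A_{m-1}\oplus u$ when $s+2<m$. When $s+2=m$, the space $F_m$ is a
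hyperplane in $N_s\oplus u$, and it can equal $N_s$. We return to this case at the
end of the proof, and for now keep $u$ fixed in type $D$.

For $j<i\leq s$ we argue by induction on $i$. If $i$ is on a ray or is the right
end of a cup, then $p_i$ is known. Suppose that $i$ is the left end of a cup
$(i,i')$. If $i'\leq s$, then by the choice of $s$ the cup is dotted and $i'=i+1$.
Since $xA_{i+1}\not\subseteq A_{i-1}$, condition (F2) gives
$A_i=A_{i-1}+xF_{i+2}$. If $i'>s$, then $i'>s+2$ and the diagram is closed. The
vertices strictly between $i$ and $i'$ are matched by $q\geq1$ undotted cups, so
$A_i=x^qA_{i'-1}=x^qF_{i'}$.

All these operations have constant rank on $X$, so they give a smooth left inverse.
Hence the map is an injective holomorphic immersion of a compact manifold, that is,
a closed embedding. In type $D$ this holds for each of the two choices of $u$.

If $s+2<m$, the two images are disjoint and the proof is complete. If $s+2=m$ in
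type $D$, they can only meet in flags with $F_m=N_s\subseteq V_0$. Such flags do
satisfy (F1)--(F3) for both choices of $u$, so here the two smooth varieties must
be counted separately. See the convention below.
\end{proof}

\noindent\textbf{Convention.} For a closed diagram of type $D$, the choice of one
of the two isotropic lines $u\subset U$ is part of the threaded diagram, and
$S_{\bc,j}$ is defined with this fixed $u$ in (S3). Theorem~\ref{thm:B} and
Proposition~\ref{prop:smooth} are understood in this way.

\begin{prop}\label{prop:cover}
The variety $\B^\lambda$ is the union of the $\phi(S_{\bc,j})$.
\end{prop}
\begin{proof}
Let $F\in\B^\lambda$. Let $j\leq m-1$ be maximal with $F_j\subseteq V_0$, and put
$A_i=F_i$ for $i\leq j$. If $j=m-1$ in type $B$ or $D$, then (F1)--(F3) hold for
any $\bc$ with $A\in Z_\bc$. In all other cases $F_{j+1}=A_j+\spn{w+u_0}$ with
$0\neq u_0\in U$, where $w$ lies in the kernel of $x$ on
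$W=(A_j^\perp\cap V_0)/A_j$.

We first make an observation. Let $M$ be an $x$-stable maximal isotropic subspace
of $W$, and let $M'\subset M$ be an $x$-stable hyperplane. Then $w\perp M'$. This
is clear if $w\in M$. Otherwise $x|_M$ has a kernel of dimension one, because $W$
has at most two Jordan blocks. Then $M'=xM$, which is orthogonal to $w$.

\emph{Suppose that $u_0$ is not isotropic.} Then the type is $B$ or $D$, and $w$ is
not isotropic. Hence $W$ has type $(a',1)$ with $a'\geq3$, and $A_j$ has a unique
continuation $A$ to a two-row flag. The residual type of $F_{j+1}$ is $(a')$ or
$(a',1)$, so $F_{j+1}$ also has a unique continuation. By the observation it is
$F_{i+1}=A_i+\spn{w+u_0}$.

Choose $\bc$ with $A\in Z_\bc$. If a cup began after $j$, then $A_{s+2}=N_s$ would
contain $w$, which is impossible. So $(\bc,j)$ is open, and (F1)--(F3) hold.

\emph{Suppose that $u_0$ is isotropic.} Then $k=2$. Choose an isotropic $u_1\in U$
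with $\beta(u_1,u_0)=1$. The map $y\mapsto y-\beta(y,w)u_1$ is an $x$-equivariant
isometry $W\to F_{j+1}^\perp/F_{j+1}$. Pulling back $F$ continues $A_j$ to a
two-row flag $A$. We have
\[
F_{i+1}=A_i+\spn{w+u_0}\quad\text{whenever }w\perp A_i.
\]
By the observation this holds for $j\leq i\leq m-1$ in type $D$, and for
$j\leq i\leq m-2$ in type $C$.

Choose $\bc$ with $A\in Z_\bc$. If $(\bc,j)$ is a threaded diagram, then (F1)--(F3)
follow. In the closed case we use here that $w\in N_s=A_{s+2}$, and we take
$u=\spn{u_0}$. In type $D$ every pair $(\bc,j)$ is threaded, so only type $C$
remains.

If $W$ has two Jordan blocks, its Springer fiber has positive dimension. Choose
$Z_\bc$ to contain a component of this fiber through $A$. Then $A_1,\dots,A_j$ do
not determine a point of $Z_\bc$, so a cup begins after $j$, as required.

If $W$ has at most one block, then $F$ is determined by $A_1,\dots,A_j$ and by the
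point $F_{j+1}/A_j$ of a projective space of dimension at most two. Such flags form
a set of dimension at most $d_0+2<d(\lambda)$. Since $\B^\lambda$ is
equidimensional and the $\phi(S_{\bc,j})$ are closed, the proposition follows.
\end{proof}

Propositions~\ref{prop:smooth} and~\ref{prop:cover} prove Theorem~\ref{thm:B}.

\subsection{The remaining smooth Jordan types}
Call a subset of $\B^\lambda$ \emph{tame} if it lies in a finite union of smooth
closed subvarieties of $\B^\lambda$. Call $\lambda$ tame if $\B^\lambda$ is. This
is equivalent to the smoothness of all its components. The two-row partitions and
those of Theorem~\ref{thm:B} are tame.

Let $e_i,f_i,g_i$ be Jordan chains for the first three parts, with $xe_i=e_{i-1}$
and so on. A part which is not repeated gets a self-dual chain. Two equal parts get
isotropic chains dual to each other. Put $E_i=\spn{e_1,\dots,e_i}$ and $K=\ker x$.

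\begin{prop}\label{prop:hook}
The hooks $(a,1^k)$ and the symplectic partitions $(a,2,1^k)$ are tame.
\end{prop}
\begin{proof}
We may assume $a\geq2$. Put $p=\lfloor a/2\rfloor$, and let $U$ be the sum of the
blocks of size one. For a hook put $W=U$ and $E'_q=E_q$ for $q\leq p$.

For $(a,2,1^k)$ choose both chains $e$ and $f$ self-dual, also when $a=2$, and put
$W=\spn{f_1}\oplus U$. On $E_{p-1}^\perp/E_{p-1}$ we have
$xv=\beta(v,\ell_+)\ell_-+\beta(v,\ell_-)\ell_+$, where $\ell_\pm$ are multiples of
$e_p\pm cf_1$ for some $c\neq0$. Put $E'_q=E_q$ for $q<p$, and let $E'_p$ be one of
the two spaces $E_{p-1}+\spn{\ell_\pm}$.

For indices $i_1<\dots<i_p$, consider the isotropic flags with
\begin{equation}\label{eq:hook}
E'_q\subseteq F_{i_q}\subseteq E'_q\oplus W\qquad(1\leq q\leq p).
\end{equation}
Since $xF_{i_q}\subseteq E_{q-1}$ and $x(E'_p)^\perp\subseteq E'_p$, the other
members of the flag are free. So these flags lie in $\B^\lambda$. They form a
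bundle with smooth fibers over the variety of isotropic subspaces
$Q=F_{i_p}\cap W$ of $W$.

The base is smooth. Indeed, the radical of $W$ has dimension at most one, and it is
nonzero only in the symplectic case. Hence the derivative
$\operatorname{Hom}(Q,W/Q)\to\Lambda^2Q^*$, respectively
$\operatorname{Hom}(Q,W/Q)\to S^2Q^*$, of the isotropy condition is onto. (The
degenerate case gives the odd symplectic Grassmannians of \cite{Mih07}.)

It remains to show that every $F\in\B^\lambda$ satisfies \eqref{eq:hook} for some
choice of the data. Suppose that $F_i\cap E_a=E_{q-1}$, where $q\leq p$ for a hook
and $q<p$ otherwise. We claim that $F_i\subseteq E_q\oplus W$.

For a hook this follows from $xF_i\subseteq E_{q-1}$. In the other case let
$v\in F_i$ have $f_2$-coordinate $c'$. Since $x^2v\in E_{q-1}$, the component of
$v$ in $E_a$ lies in $E_{q+1}$. Therefore $0=\beta(v,xv)=c'^2\beta(f_2,f_1)$, so
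$c'=0$, and the claim follows as for a hook.

By the claim $F_i/E_{q-1}$ embeds in $W$ as an isotropic subspace, which forces
$i<m$. So there is a first index $i_q$ with $e_q\in F_{i_q}$, and \eqref{eq:hook}
holds for it.

Finally consider $q=p$ for $(a,2,1^k)$, and work modulo $E_{p-1}$. Every $v\in F_m$
satisfies $\beta(v,\ell_+)\beta(v,\ell_-)=0$. So if $F_i$ contains neither $\ell_+$
nor $\ell_-$, then it lies in $\ker x$. A Lagrangian subspace of $\ker x$ contains
$\im x$, so $i<m$. Take for $i_p$ the first index at which one of $\ell_\pm$
appears.
\end{proof}

We record a consequence of \eqref{eq:hook}. In the orthogonal type $(a,1,1)$ with
$a\geq3$, call $\im x^{a-1}$ the \emph{top line}. Then
\begin{equation}\label{eq:top}
\text{either $F_1$ is the top line, or $F_2$ contains the top line and $xF_2=0$.}
\end{equation}

\begin{lem}\label{lem:tame}
\begin{enumerate}[\rm(a)]
\item Let $O$ be a closed $G$-orbit of isotropic subspaces of $K$, of dimension
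$i\leq m$ and with tame residual type. Then $\{F\mid F_i\in O\}$ is tame.
\item Let $r=3$ and $\lambda_3\geq2$, and suppose that the residual type of $K$ is
tame. Then the following loci are tame:
\[
(\alpha)\ F_3=K;\qquad(\beta)\ xF_4\subseteq F_2\subset K\subset F_4;\qquad
(\gamma)\ F_4=x^{-1}(F_1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) The locus is a homogeneous bundle over $O$. The stabilizer of a point $N\in O$
is parabolic, hence connected. So it preserves each component of the fiber, and
such a component is the product of the flag variety of $N$ with a smooth variety.

(b) Each locus is a bundle with smooth fibers over the Springer fiber of
$K^\perp/K$. For $(\beta)$ and $(\gamma)$, note that $xF_4$ is a line in $K$. In
$(\beta)$ we choose a plane $F_2$ between $xF_4$ and $K$, and $F_1,F_3$ are free.
In $(\gamma)$ we have $F_1=xF_4$, and $F_2,F_3$ are free.
\end{proof}

Lemma~\ref{lem:tame}(b) applies to all three-row shapes below, since the residual
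type of $K$ is a hook. We also use the following remark. If $a=\lambda_1>\lambda_2$
and $e_1\notin N$, then $x^{a-1}N^\perp=\spn{e_1}$. So $e_1$ spans the top line
whenever $N$ has residual type $(a,1,1)$.

\begin{prop}\label{prop:a22}
The orthogonal partitions $(a,2,2)$ are tame.
\end{prop}
\begin{proof}
We use induction on $a$. The line $\spn{e_1}$ has residual type $(a-2,2,2)$, or
$(2,2,1)$ if $a=3$. The planes between $\spn{e_1}$ and $K$ form a closed orbit with
residual type $(a-2,1,1)$. So Lemma~\ref{lem:tame}(a) handles all flags with
$e_1\in F_2$.

Let $e_1\notin F_2$. Write $F_1=\spn w$ with $w=\xi e_1+v$ and
$0\neq v\in\spn{f_1,g_1}$. The residual type of $F_1$ is $(a,1,1)$. By
\eqref{eq:top}, $F_3/F_1$ is one of the two isotropic planes in the kernel of $x$
on $F_1^\perp/F_1$. One of them is $K/F_1$, which is case $(\alpha)$.

To describe the other, let $\hat v\in\spn{f_2,g_2}$ satisfy $x\hat v=v$, and put
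$\hat w=\xi e_2+\hat v$. Then $F_3=\spn{e_1,v,\hat w+y}$, where $y\in\spn{f_1,g_1}$
is chosen to make $\hat w+y$ isotropic. This means that
$\xi^2\beta(e_2,e_2)+2\beta(\hat v,y)=0$. So the Pl\"ucker vector of $F_3$ is
\begin{equation}\label{eq:pl}
e_1\wedge v\wedge(\hat w+y)=e_1\wedge\bigl(v\wedge\hat v+\xi\,v\wedge e_2
+\kappa\,\xi^2f_1\wedge g_1\bigr),
\end{equation}
with a constant $\kappa$ that is nonzero exactly when $a=3$.

The coordinates of \eqref{eq:pl} span all quadrics in $w$ if $a=3$, and all
quadrics through $\spn{e_1}$ if $a\geq5$. Hence the closure $\Sigma_a$ of the set
of these spaces $F_3$ is $\PP(K)$ if $a=3$, and the blowup of $\PP(K)$ at
$\spn{e_1}$ if $a\geq5$. The remaining subspaces are $F_1=\spn w$, a free $F_2$,
and $F_i=E_{i-2}+\spn{v,\hat v}$ for $i\geq4$. Both $F_1$ and these $F_i$ are
regular on $\Sigma_a$. So our flags lie in a $\PP^1$-bundle over $\Sigma_a$.
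\end{proof}

\begin{prop}\label{prop:a33}
The orthogonal partitions $(a,3,3)$ are tame.
\end{prop}
\begin{proof}
Consider first the flags for which $F_1$ has residual type $(a,3,1)$. The isotropic
lines in the kernel of $x$ on $F_1^\perp/F_1$ lie in $K/F_1$, so $F_2\subset K$. If
$F_2$ has residual type $(a,1,1)$, then the top line is $K/F_2$. By \eqref{eq:top}
we are then in case $(\alpha)$ or $(\beta)$.

Let $a=3$. Then $G$ preserves a conic in $\PP(K)$. In all remaining flags, either
$F_1$ is a point of the conic or $F_2$ is a tangent of it. These are closed orbits
with residual types $(3,2,2)$ and $(2,2,1)$, so Lemma~\ref{lem:tame}(a) applies.

Let $a\geq5$, and assume that $(a-2,3,3)$ is tame. The flags with $F_1=\spn{e_1}$
are then tame. The $G$-orbits on $\PP(K)$ are the point $\spn{e_1}$, the rest of
each of the lines $\PP\spn{e_1,f_1}$ and $\PP\spn{e_1,g_1}$, and an open orbit of
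residual type $(a,3,1)$. Three cases remain.

\emph{Case 1: $e_1\in F_2\subset K$.} Here $F_1$ is free. The rest is a flag for
$e_1^\perp/\spn{e_1}$ whose first member lies on the line $\PP\spn{f_1,g_1}$ in
$\PP\spn{e_2,f_1,g_1}$. This line is transversal to all orbits of the connected
centralizer, also when $a-2=3$. Every component for $(a-2,3,3)$ is smooth and maps
equivariantly to this plane. So the preimage of the line in it is smooth.

In the other two cases $e_1\notin F_2$. By symmetry we may assume that
$F_1\subset\Pi=\spn{e_1,f_1}$. The residual types of $F_1$ and $F_2$ are $(a,2,2)$
and $(a,1,1)$. The space $\Pi^\perp/\Pi$ has type $(a-2,2,2)$, and its kernel is
$K'=\spn{e_2,f_2,g_1}$. The map $x\colon\PP(K')\dashrightarrow\PP(\Pi)$ is the
projection from $\spn{g_1}$.

\emph{Case 2: $e_1\in F_3$.} Then $xF_3\subseteq F_1\subset\Pi\subset F_3$, and
$F_2$ is free. Take a component for $\Pi^\perp/\Pi$, and map it to $\PP(K')$ by
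$F_3/\Pi$. Adding the choice of $F_1$ means pulling back the blowup of $\PP(K')$ at
$\spn{g_1}$. This point lies in the open orbit of the connected centralizer, so the
map is smooth over a neighborhood of it. Hence the pullback is smooth.

\emph{Case 3: $e_1\notin F_3$.} By \eqref{eq:top}, $e_1\in F_4$ and
$xF_4\subseteq F_2$. If $xF_4\subseteq F_1$, we are in case $(\gamma)$. Otherwise
put $N=F_2+\spn{e_1}$, and consider the flag $(N,F_4,F_5,\dots)/\Pi$ for
$\Pi^\perp/\Pi$. We have $e_2\notin F_4$ because $e_1\notin F_2$. We have
$F_5/\Pi\neq K'$ because $xF_4\not\subseteq F_1=F_2\cap\Pi$. By the proof of
Proposition~\ref{prop:a22}, $F_5/\Pi$ lies in $\Sigma=\Sigma_{a-2}$, and
$N/\Pi=\spn w$ and $F_6,F_7,\dots$ are regular functions of it.

Adding a line $F_1$ with $xN\subseteq F_1\subset\Pi$ gives the blowup
$\widetilde\Sigma$ of $\Sigma$ at $w=g_1$. Our flag lies in the closed subvariety
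of $\B^\lambda$ defined over $\widetilde\Sigma$ by
\begin{equation}\label{eq:last}
F_1\subset F_2\subset N\subset F_4\subset F_5,\qquad xF_4\subseteq F_2,\qquad
F_3\text{ free}.
\end{equation}

To see that this variety is smooth, we compute the determinant $\delta$ of
$x\colon F_5/N\to N/F_1$ on $\widetilde\Sigma$. Use \eqref{eq:pl} for
$\Pi^\perp/\Pi$. It shows that $e_2\wedge(\hat w+y)$ defines a section of
$\det(F_5/N)\otimes(N/\Pi)^{-1}$. This section has no zero if $a=5$. If $a\geq7$,
its divisor is the exceptional curve over $w=e_2$.

The map $x$ sends this section to $e_1\wedge w$, that is, to the section $e_1$ of
$\Pi/F_1$. The divisor of the latter is the fiber $F_1=\spn{e_1}$ of
$\widetilde\Sigma\to\PP(\Pi)$. Taking the difference, the divisor of $\delta$ is
the strict transform of the line $\PP\spn{e_2,g_1}$, which is smooth and reduced.

Near a zero of $\delta$, the map $x$ therefore has the matrix
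$\operatorname{diag}(1,\delta)$ in suitable frames, with $d\delta\neq0$. Then
\eqref{eq:last} becomes the equation $\xi_1\eta_2=\delta\,\xi_2\eta_1$ in a
$\PP^1\times\PP^1$-bundle, and this hypersurface is smooth.
\end{proof}

\begin{prop}\label{prop:rest}
The symplectic partitions $(a,2,2)$ and $(3,3,2)$ and the orthogonal partition
$(2,2,2,2)$ are tame.
\end{prop}
\begin{proof}
For $(a,2,2)$ use Lemma~\ref{lem:column} and Proposition~\ref{prop:a33}. For
$(2,2,2,2)$, the space $\PP(K)$ is a single orbit with residual type $(2,2,1,1)$,
so Lemma~\ref{lem:tame}(a) applies.

Let $\lambda=(3,3,2)$ and $I=\im x^2$. The lines in $I$ form a closed orbit with
residual type $(2,2,2)$, so we may assume $F_1\not\subseteq I$. Then
$F_2\subset K$, and $F_2$ has residual type $(2,2)$. Either $xF_4\subseteq F_2$,
which is case $(\beta)$, or $F_3$ is one of the two spaces with
$xF_3^\perp\subseteq F_3$. One of these two is $K$, which is case $(\alpha)$.

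To find the other, write $F_2=K\cap w^\perp$ with $w=w'+cg_2$ and
$w'\in\spn{e_3,f_3}$. Put
\[
y=xw'+\tfrac c2g_1,\qquad F_3=F_2+\spn y.
\]
For every $w\neq0$ this is an isotropic space of dimension three with
$xF_3\subseteq F_2$, and it differs from $K$ if $F_2\neq I$. A vector of
$F_2^\perp$ has the form $v=\xi w+v_0$ with $v_0\in\im x$. Putting
$\sigma=\beta(g_2,g_1)$, we get
\[
\beta(v,xv)=\xi^2c^2\sigma+2\xi\beta(w',xv_0)=2\xi\,\beta(v,y).
\]
So $\beta(v,xv)=0$ on $F_3^\perp$, which means that $xF_3^\perp\subseteq F_3$.
Hence this is the second space. It is a regular function of $[w]\in\PP^2$, and
$F_1,F_4$ are free. The remaining flags thus lie in a
$\PP^1\times\PP^1$-bundle over $\PP^2$.
\end{proof}

\subsection{Components which are not manifolds}
A variety of pure dimension $d$ is a \emph{rational homology manifold} if its local
homology with rational coefficients is that of $\mathbb R^{2d}$ at every point. The
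rank of the top local homology group is the number of analytic branches. So such a
variety is unibranch, and in particular its irreducible components are disjoint.
The property is preserved and reflected by taking the product with a manifold.

Call $\lambda$ \emph{wild} if some component of $\B^\lambda$ is not a rational
homology manifold.

\begin{lem}\label{lem:propagate}
If $\lambda\to\mu$ is a move and $\mu$ is wild, then $\lambda$ is wild.
\end{lem}
\begin{proof}
Take the orbit $O$ of Lemma~\ref{lem:move}, a line $\ell\in O$, and a component
$Z'$ of $\{F\mid F_1=\ell\}\cong\B^\mu$ which is not a rational homology manifold.
The closure $Z$ of $GZ'$ is irreducible of dimension $d(\lambda)$, so it is a
component. Its open subset $\{F_1\in O\}$ is a homogeneous bundle over $O$. The
fiber is a union of components of $\B^\mu$ which includes $Z'$. So neither the
fiber nor $Z$ is a rational homology manifold.
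\end{proof}

\begin{lem}\label{lem:small}
Let $\pi\colon X\to\B^\lambda$ be a morphism from a projective variety whose
components all have dimension at least $d=d(\lambda)$. Suppose that $\pi$ is
injective outside a closed subset $X'$ of dimension at most $d-2$, but is not
injective on some irreducible component of $X$. Then $\lambda$ is wild.
\end{lem}
\begin{proof}
Replace $X$ by that component. Then $Z=\pi(X)$ is a component of $\B^\lambda$, and
$\pi\colon X\to Z$ is birational and contracts no divisor. Suppose that $Z$ is a
rational homology manifold. Its normalization is then a homeomorphism. So we may
normalize $X$ and $Z$, and it suffices to show that $\pi$ is an isomorphism.

Let $\rho\colon\widetilde X\to X$ be a projective resolution, and put $f=\pi\rho$.
The map $f$ is an isomorphism over the complement of a closed subset $Z'$ of
codimension at least two. Every divisor in $f^{-1}(Z')$ is $\rho$-exceptional.

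Let $D$ be the pullback of an ample divisor on $X$. Poincar\'e duality gives
$\alpha\in H^2(Z,\Q)$ with $\alpha\cap[Z]=f_*[D]$. The class $f^*\alpha-[D]$
vanishes outside $f^{-1}(Z')$. It is therefore the class of a $\rho$-exceptional
$\Q$-divisor $\Delta$. This divisor has degree zero on every curve contracted by
$\rho$, so $\Delta=0$ by the negativity lemma \cite[Lemma 3.39]{KM98}.

Thus $D$ has degree zero on every curve contracted by $f$, and so $\pi$ contracts
no curve. A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{prop}\label{prop:wild}
The following partitions are wild:
\[
\begin{array}{ll}
\text{orthogonal:}&(2,2,1^3),\ (2,2,1^4),\ (3,2,2,1),\ (3,2,2,1,1),\ (3,3,2,2),\
(4,4,3),\ (5,4,4);\\[2pt]
\text{symplectic:}&(2,2,2,2),\ (2,2,2,1,1),\ (3,3,1^4),\ (4,3,3),\ (4,4,2).
\end{array}
\]
\end{prop}
\begin{proof}
The case $(5,4,4)$ follows from $(4,3,3)$ by Lemma~\ref{lem:column}. In the other
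cases we apply Lemma~\ref{lem:small}. The variety $X$ will consist of flags with
some auxiliary data, and $\pi$ forgets these data. We bound dimensions from below
by counting parameters and equations. In (1)--(7) the map $\pi$ contracts a curve,
so it is not injective on a component containing that curve.

Quadrics and tangent spaces below refer to the symmetric forms on the spaces $M_i$.
If $x$ is symplectic with $x^2=0$, and $H\subset\im x$ is the tangent hyperplane at
a point $v$ of the quadric, then $xH^\perp=v\subseteq H$.

(1) \emph{Orthogonal $(2,2,1^k)$ with $k=3,4$, where $d=5,7$.} Put $I=\im x$.
Choose an isotropic three-space $M\supset I$ and a plane $F_2\subset M$. This gives
$(k-2)+2$ parameters. Since $F_2$ meets $I$, we have $xF_2^\perp\subseteq F_2$. So
the rest of the flag is free, and it adds $2$, respectively $3$, parameters. We
have $M=F_2+I$ outside $X'=\{F_2=I\}$. This set has codimension two, and on it the
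choice of $M$ is contracted.

(2) \emph{Orthogonal $(3,2,2,1)$, $(3,2,2,1,1)$, $(3,3,2,2)$, where $d=4,6,6$.} Put
$N_-=\im x^2$ and $N_+=K\cap\im x$. Choose $N$ in the projective line of subspaces
strictly between them, and put $p=\dim N$. Then $xN=0$ and $xN^\perp\subseteq N$.
Choose isotropic $F_{p-1}\subset N\subset F_{p+1}$ subject to the single equation
$xF_{p+1}\subseteq F_{p-1}$. These data have dimension at least $3,4,4$, and the
free part has dimension $1,2,2$.

We recover $N$ as $F_{p-1}+N_-$ or as $F_{p+1}\cap N_+$, unless
$(F_{p-1},F_{p+1})=(N_-,N_+)$. The latter condition defines a curve of data, which
is contracted.

(3) \emph{Orthogonal $(4,4,3)$, where $d=5$.} Put $I=\im x^3$ and choose a line
$\ell\subset I$. Then $\ell^\perp/\ell$ has type $(3,3,3)$, and its kernel
$K_\ell$ carries a conic. Choose a point $v$ of the conic, and let $F_5/\ell$ be
its preimage under $x$ in $\ell^\perp/\ell$. Choose
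$v\subset F_3/\ell\subset K_\ell$. Choose $\ell\subset F_2\subset F_3$ subject to
the single equation $xF_2=0$. These data have dimension at least three, and
$F_1,F_4$ are free.

We recover $\ell$ as $F_2\cap I$ or as $xF_3$, unless $(F_2,F_3)=(I,K)$. The line
$\PP(K/\ell)$ is tangent to the conic at $I/\ell$. So in the exceptional case
$v=I/\ell$ and $F_5=\im x^2$. This is a contracted curve of data, parametrized by
$\ell$.

(4) \emph{Symplectic $(2,2,2,2)$, where $d=6$.} Choose a point $v$ on the quadric
surface in $\PP(K)$, with tangent hyperplane $H$. Choose
$v\subset F_2\subset H\subset F_4$. These data have dimension four, and $F_1,F_3$
are free. We have $v=xF_4$ unless $F_4=K$. Also $v$ is the radical of the quadratic
form on $F_2$, unless $\PP(F_2)$ lies on the quadric. The locus where both fail has
codimension two, and on it the choice of $v\subset F_2$ is contracted.

(5) \emph{Symplectic $(2,2,2,1,1)$, where $d=7$.} Choose a tangent $H$ of the conic
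in $\PP(\im x)$, and a space $F_3$ with $H\subset F_3\subset K$. These data have
dimension three, and the free spaces $F_1,F_2,F_4$ add four. We have
$H=F_3\cap\im x$ unless $F_3=\im x$. The latter defines a contracted curve of data.

(6) \emph{Symplectic $(3,3,1^4)$, where $d=10$.} Put $I=\im x^2$ and choose a line
$\ell\subset I$. Choose an isotropic $F_4$ with $I\subset F_4\subset x^{-1}(\ell)$,
which takes six parameters and one equation. Choose $\ell\subset F_2\subset F_4$
with $xF_2=0$, which takes two parameters and one equation. These data have
dimension at least seven, and $F_1,F_3,F_5$ are free.

We recover $\ell$ as $xF_4$ or as $F_2\cap I$, unless $F_4\subset K$ and $F_2=I$.
Such data form a set of dimension four, on which the choice of $\ell$ is
contracted.

(7) \emph{Symplectic $(4,3,3)$, where $d=5$.} Choose a plane $\Pi$ with
$e_1\in\Pi\subset K$. Then $\Pi^\perp/\Pi$ has type $(2,2,2)$, and its kernel
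carries a conic. Choose a tangent $F_4/\Pi$ of the conic, and choose
$\Pi\subset F_3\subset F_4$. Choose $F_1\subset\Pi$ subject to the single equation
$xF_3\subseteq F_1$. These data have dimension at least three, and $F_2,F_5$ are
free.

We recover $\Pi$ as $F_1+\spn{e_1}$ or as $F_3\cap K$, unless
$(F_1,F_3)=(\spn{e_1},K)$. The point $K/\Pi$ lies on the conic, and the tangent
there is $(\im x^2)/\Pi$. So in the exceptional case $F_4=\im x^2$. This is a
contracted curve of data, parametrized by $\Pi$.

(8) \emph{Symplectic $(4,4,2)$, where $d=4$.} Put $I=\im x^3$ and $M=x^{-1}(I)$.
Then $I^\perp/I$ has type $(2,2,2)$. Its kernel $M/I$ carries a conic which does
not pass through the point $K/I$. Choose a point $N/I$ of the conic, with tangent
$H/I$, and put $F_1=xN$. Choose a Lagrangian $F_5\supset H$, so that
$xF_5\subseteq N$. Finally choose
\[
F_1\subset F_2\subset N\subset F_4\subset F_5\quad\text{with}\quad
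xF_4\subseteq F_2,
\]
and let $F_3$ be free.

The map $x\colon F_5/N\to N/F_1$ is never zero. It is invertible when $F_5\neq M$
and $K\not\subset H$. So the hypersurface $xF_4\subseteq F_2$ is irreducible, and
$X$ is irreducible of dimension four.

We recover $N$ as $F_2+I$, as $I+xF_5$ or as $F_4\cap x^{-1}(F_1)$, unless $F_2=I$,
$F_5=M$ and $F_4=x^{-1}(F_1)$. These conditions define a subset $X'$ of dimension
two, parametrized by $N$ and $F_3$. The map $N\mapsto xN$ is the projection of the
conic from $K/I$, which has degree two. Hence $\pi$ is not injective on $X'$.
\end{proof}

\subsection{Conclusion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. The implication
(iv)$\Rightarrow$(i) is the combination of Proposition~\ref{prop:W},
Theorem~\ref{thm:B} and Propositions~\ref{prop:hook}, \ref{prop:a22},
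\ref{prop:a33} and~\ref{prop:rest}. By Lemma~\ref{lem:propagate}, it remains to
show that every $\lambda$ outside the list can be taken by moves to a partition of
Proposition~\ref{prop:wild}.

Write $\lambda=(\nu,1^k)$, where $\nu$ has $\sigma$ parts, all at least $2$. We use
three kinds of reduction.
\begin{itemize}
\item Pairs of ones can be deleted by (V).
\item If $(-1)^{\lambda_1-1}=\epsilon$, then (H) lowers $\lambda_1$ by two as long
as the result is at least $\lambda_2$. Consequently, if $(\lambda_1,\lambda_2)$ is
admissible, then (H) and (V) turn it into $(c,c)$ for any $c$ with
$\lambda_2\geq c\geq\lambda_3$.
\item The \emph{bottom move} acts on the smallest part $i$ of $\nu$. It is (H) if
$(-1)^{i-1}=\epsilon$, and (V) otherwise. It is always available in the orthogonal
case, and it is available for $k=0$ in the symplectic case.
\end{itemize}

If $\sigma\leq2$, then $\lambda=(a,b,1^k)$. In the orthogonal case $b\geq2$ and
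$k\geq3$, and we reach $(2,2,1^3)$ or $(2,2,1^4)$. In the symplectic case $b\geq3$
and $k\geq4$, and we reach $(3,3,1^4)$. From now on let $\sigma\geq3$.

\emph{Symplectic case.} If $\nu$ is $(a,2,2)$ or $(3,3,2)$, then $k\geq2$ and we
reach $(2,2,2,1,1)$. Otherwise delete all ones. If $\sigma\geq4$, bottom moves lead
to $(a,b,c,2)$. For $c=2$ we then reach $(2,2,2,2)$. For $c\geq3$ one more bottom
move gives a three-row partition outside the list.

So let $\lambda=(a,b,c)$ be outside the list. If $c=3$, then $\lambda=(a,3,3)$ and
we reach $(4,3,3)$. Otherwise bottom moves lead to $(a,b',2)$ with $b'\geq4$, and
we reach $(4,4,2)$.

\emph{Orthogonal case.} Bottom moves preserve the number of rows and lower $\sigma$
by at most two. So for $\sigma\geq5$ they lead to a partition outside the list with
$\sigma\in\{3,4\}$.

Let $\sigma=4$. If $\nu_4\geq3$, bottom moves lead to $\sigma=3$ with $k\geq1$. If
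$\nu_4=2$ and $k\geq1$, one bottom move leads to $\sigma=2$ with $k\geq3$. If
$\nu_4=2$ and $k=0$, then $\lambda=(a,b,2,2)$ with $b\geq3$, and we reach
$(3,3,2,2)$.

Finally let $\lambda=(a,b,c,1^k)$ with $c\geq2$. Suppose that $k\geq1$. If
$c\geq3$, bottom moves lower $c$ to $3$, after which we reach $(3,3,3,1^k)$ and
then $(3,2,2,1^k)$. If $c=2$, we reach $(3,2,2,1^k)$ directly. Deleting pairs of
ones gives $(3,2,2,1)$ or $(3,2,2,1,1)$.

Suppose that $k=0$, so that $c\geq3$. If $c=4$, then $\lambda=(a,4,4)$ and we reach
$(5,4,4)$. Otherwise bottom moves lead to $(a,b',3)$ with $b'\geq4$, and we reach
$(4,4,3)$.
\end{proof}

\end{document}
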